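# On Implementing the Fluid Model of Dynamic Stochastic Matching: Twice the Demand Earns the Optimal Dynamic Profit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shared-ride and batched-delivery platforms often charge less than the cost of solo service and recover the difference by matching. Their profit is therefore a difference of large terms, and known approximation guarantees for dynamic matching do not bound it. We study joint pricing and matching in the model of Aouad and Sarıtaç (2022) and Chen, Yan and Jiang (2025), with arbitrary matching costs and heterogeneous patience rates. We show that every feasible point of a concave fluid relaxation is reproduced exactly by a simple policy once request rates are doubled. The policy uses a fixed price table and last-come-first-served matching, and it earns at least the optimal dynamic profit of the original market. More generally, with $K$ times the requests it earns $K-1$ times that profit. This factor is optimal among policies that admit waiting demands at constant rates. Some growth is necessary: the optimal profit is NP-hard to approximate within any constant, and recovering it in full is NP-hard for every $K<e/(e-1)$. We attain $e/(e-1)$ when only one side of the market waits. In contrast, the static pricing problem of Chen et al. is NP-hard to approximate within any constant, even after any constant growth of the market.

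## 1. Introduction

Ridesharing, food delivery and freight platforms quote a price to each arriving customer and then try to pool accepted orders before their patience runs out. A pooled trip costs less than two solo trips, and the platform passes part of the expected saving to customers in advance. If the match does not materialize, the order can lose money.

Chen, Yan and Jiang (2025) model this problem by choosing one price per demand type and estimating the matching cost with the linear program (LP) of Aouad and Sarıtaç (2022). They give conditions under which this cost is weakly concave in the arrival rates, and they use that structure in a fast local optimization method. Their work leaves two basic questions open. Can globally good prices be computed? Can the profit predicted by the fluid model be earned in the stochastic system?

Approximation results for dynamic matching do not settle either question. Suppose that fares fall short of solo costs by \$90 per hour and that optimal matching saves \$100 per hour. A policy that secures half of the optimal saving turns a profit of \$10 into a loss of \$40, and running two copies of it doubles the loss. A profit guarantee must preserve each admitted customer's chance of being matched. We show how to preserve it exactly.

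### 1.1 Overview of Our Results

We allow the price to depend on the partner that is available when a request arrives. The fluid problem then becomes a concave program, whose value bounds the profit of every dynamic pricing and matching policy (Proposition 1).

Our main result, Theorem 1, shows that a market with $K$ times the request rates can reproduce exactly $K-1$ times any feasible point of this program. The result holds for every cost matrix and all patience rates, and it requires no large-market limit. Doubling demand is thus worth at least as much as solving the Markov decision process (MDP) exactly. Equivalently, if customers wait $K$ times longer, a fixed price table earns a fraction $1-1/K$ of the original optimum (Corollary 1).

The table below places this guarantee among our other results. It lists the growth factor $K$ needed to earn the optimal profit of the original market.

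| Policy class | Growth factor | Results |
|---|---|---|
| One price per type, efficiently computed | no constant suffices | Theorem 4 |
| Waiting demands admitted at constant rates | exactly $2$ | Theorem 1, Proposition 3 |
| All efficient policies, one side waits | exactly $e/(e-1)$ | Theorems 2 and 3 |
| All efficient policies, general markets | between $e/(e-1)$ and $2$ | Theorems 1 and 3 |

The lower bound in the second row is unconditional. The other lower bounds are computational, in the sense explained in Section 5. The matching rule of Theorem 1 is calibrated by simulation, in time polynomial in the number of types, the inverse accuracy and the number of requests per patience period (Proposition 2).

### 1.2 Related Literature

Our work connects three streams of literature.

**Dynamic matching with abandonment.** Collina et al. (2020) and Aouad and Sarıtaç (2022) introduced the model with fixed arrival rates. Building on Arnosti and Simon (2025), Arnosti et al. (2026) obtain the optimal competitive ratio of $1/2$ for matching rewards. When only one side waits, AmaniHamedani et al. (2024) earn slightly more than $1-1/e$ of the online optimum, and AmaniHamedani et al. (2025) give an approximation scheme for a constant number of queues. These guarantees do not charge for admitted demands that go unmatched. Aouad and Sarıtaç (2022) also approximate total cost, but a multiplicative error in cost can erase all profit. Yan and Varma (2026) show that throughput is NP-hard to approximate within a small constant. Our proof of Theorem 3 shares their idea of reading the waiting demands as a cover.

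**Pricing in matching and queueing systems.** Yan, Yan and Shen (2023) propose prices that depend on matching outcomes. They analyze a single origin-destination pair and use an affine value function approximation for networks. Shen et al. (2026) develop static and dynamic pricing heuristics with on-trip matching. Varma et al. (2023) give asymptotic guarantees for two-sided queues, and Elmachtoub and Shi (2026) bound the loss of static prices in vehicle sharing. We know of no earlier worst-case profit guarantee for pricing and matching with abandonment on general graphs.

The closest result is due to Bergquist and Elmachtoub (2023). For an $M/M/1$ queue, they show that a static price earns half of the optimal revenue without increasing congestion. Theorem 1 can be viewed as a counterpart for arbitrary matching networks with abandonment, and our tight example is essentially their queue.

**Resource augmentation and related techniques.** Comparing a simple mechanism in a larger system with an optimal one in the original system follows Bulow and Klemperer (1996) and Roughgarden and Tardos (2002). The observation that a customer served last-come-first-served is unaffected by earlier customers is classical (Hassin 1985). Calibration by simulation is standard in stochastic matching (Adamczyk et al. 2015). Theorem 2 combines the proposal probabilities of AmaniHamedani et al. (2024), fair contention resolution (Feige and Vondrák 2006) and reversibility (Kelly 1979). Aminian et al. (2026) also design online policies around a prescribed stationary distribution.

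**Organization.** Section 2 presents the model and the relaxation. Sections 3 and 4 implement the relaxation in general and one-sided markets. Section 5 derives profit guarantees and their limits, Section 6 gives extensions, and Section 7 concludes. Proofs appear in the appendix.

## 2. Preliminaries

There are $N$ types. Requests of type $j\in[N]$ arrive as independent Poisson processes with rates $\Lambda_j>0$. The platform quotes each request a price, which we identify with its acceptance probability $q\in[0,1]$. The expected payment is $R_j(q)$, and $q=0$ means that no offer is made.

**Assumption 1.** Each $R_j$ is continuous and concave, with $R_j(0)=0$.

An accepted request becomes a *demand*. A type-$i$ demand has exponential patience with rate $\theta_i>0$, whose realization is hidden from the platform. Matching a type-$i$ demand with a type-$j$ demand that arrived later costs $c_{ij}$. A type-$i$ demand whose patience expires is served alone at cost $c_i$. The *saving* from a match is $r_{ij}=c_i+c_j-c_{ij}$.

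Our implementation results allow arbitrary costs. Our hardness results hold even for *pooling costs*, meaning $c_i=c_{ii}\le c_{ij}=c_{ji}$ for all $i,j$, as assumed by Chen et al. (2025).

### 2.1 Price Optimization Problem

A policy chooses quotes and matches using the observed history and its own randomization. It may match any two present demands at any time. The system starts empty, and the profit of a policy is the limit inferior of its expected profit per unit time.

The *$K$-fold market* has request rates $K\Lambda_j$ and otherwise the same data. Let $\mathrm{OPT}(K)$ be the supremum of the profit over all policies in this market, and write $\mathrm{OPT}=\mathrm{OPT}(1)$. Let $\mathrm{STAT}(K)$ be the supremum over policies that use one fixed price per type.

The static fluid problem of Chen et al. (2025) is
$$
G(K)=\max_{0\le\lambda\le K\Lambda}\ \sum_j K\Lambda_jR_j\Big(\frac{\lambda_j}{K\Lambda_j}\Big)-c(\lambda), \tag{1}
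$$
where
$$
c(\lambda)=\min_{x,y\ge0}\Big\{\sum_{i,j}c_{ij}x_{ij}+\sum_ic_iy_i:\ \sum_j(x_{ij}+x_{ji})+y_i=\lambda_i,\ \ \theta_ix_{ij}\le\lambda_jy_i\ \ \forall i,j\Big\}. \tag{2}
$$
Aouad and Sarıtaç (2022) show that $c(\lambda)$ is a lower bound on the cost of every matching policy at arrival rates $\lambda$. Hence $\mathrm{STAT}(K)\le G(K)$.

### 2.2 A Concave Relaxation

For $i\in[N]$, let $z_{ij}$ be the rate of type-$j$ requests offered a match with a waiting type-$i$ demand, and let $x_{ij}$ be the rate at which they accept. Let $z_{0j}$ and $x_{0j}$ be the corresponding rates for offers to enter and wait. Let $y_i$ be the expiry rate of type $i$. Consider
$$
\begin{aligned}
\overline\Pi=\max_{0\le x\le z,\ y\ge0}\quad&\sum_{j=1}^N\sum_{i=0}^N z_{ij}R_j\Big(\frac{x_{ij}}{z_{ij}}\Big)-\sum_{i,j\in[N]}c_{ij}x_{ij}-\sum_{i\in[N]}c_iy_i &&&&\text{(3a)}\\
\text{s.t.}\quad&x_{0i}=\sum_{j\in[N]}x_{ij}+y_i, &&i\in[N], &&\text{(3b)}\\
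&\sum_{i=0}^Nz_{ij}\le\Lambda_j, &&j\in[N], &&\text{(3c)}\\
&\theta_iz_{ij}\le\Lambda_jy_i, &&i,j\in[N]. &&\text{(3d)}
\end{aligned}
$$
We write $q_{ij}=x_{ij}/z_{ij}$, with $0/0=0$.

Constraint (3d) contains the fixed rate $\Lambda_j$ where (2) contains the decision variable $\lambda_j$, so all constraints are linear. The revenue terms are perspectives of concave functions. Thus (3) is a concave program, and it is an LP when the $R_j$ are piecewise linear.

**Proposition 1.** $\mathrm{OPT}\le\overline\Pi$ and $G(1)\le\overline\Pi$.

**Definition 1.** A policy *implements* a feasible point $(z,x,y)$ *at scale* $\gamma$ if its long-run match rates are $\gamma x_{ij}$, its expiry rates are $\gamma y_i$, and its revenue rate is $\gamma\sum_{j}\sum_{i\ge0}z_{ij}R_j(q_{ij})$.

The profit of such a policy is exactly $\gamma$ times the objective value of the point.

## 3. General Markets

In this section we fix $K>1$ and a feasible point of (3), and we construct a policy for the $K$-fold market.

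### 3.1 Price-Table Policies

The policy uses the prices $q_{ij}$ and *cutoffs* $T_{ij}\in[0,\infty]$. The *age* of a demand is the time since its arrival. A waiting type-$i$ demand is *eligible* for type $j$ while its age is below $T_{ij}$.

**Policy 1 (price table).** When a type-$j$ request arrives:

1. With probability $(K-1)z_{0j}/(K\Lambda_j)$, call it an *opener* and quote $q_{0j}$. If it accepts, it waits.
2. Otherwise call it a *joiner* and direct it to the youngest waiting demand eligible for type $j$. If that demand has type $i$, quote $q_{ij}$. Match the two if the joiner accepts. If the joiner declines, the demand keeps waiting.
3. If no waiting demand is eligible, turn the joiner away.

Type-$i$ demands enter the pool at rate $a_i$, and type-$j$ joiners arrive at rate $\mu_j$, where
$$
a_i=(K-1)x_{0i},\qquad \mu_j=K\Lambda_j-(K-1)z_{0j}.
$$
Types with $x_{0i}=0$ never wait, and we omit them wherever $i$ indexes a waiting demand.

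### 3.2 Exact Implementation

Under Policy 1, a demand is affected only by requests that arrive after it. The experience of a type-$i$ demand therefore has the same distribution whenever it enters. Let $w_i$ be its expected time in the pool, and let $u_{ij}$ be the expected number of type-$j$ joiners directed to it. Every demand is eventually matched or expires, so
$$
\sum_jq_{ij}u_{ij}+\theta_iw_i=1. \tag{4}
$$
Type-$j$ joiners are turned away at the long-run rate
$$
s_j=\mu_j-\sum_ia_iu_{ij}. \tag{5}
$$

The key lemma says that a waiting demand receives joiners at least as fast, on average, as the whole system turns them away.

**Lemma 1.** For any cutoffs, if $T_{ij}=\infty$, then $u_{ij}\ge s_jw_i$.

This is not immediate, because a demand that has waited a long time has probably met heavy competition. The proof covers the time axis with consecutive virtual copies of the demand. Under last-come-first-served matching these copies are independent, and together they see every joiner that is turned away.

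The fluid point prescribes the targets
$$
u^*_{ij}=\frac{z_{ij}}{x_{0i}},\qquad w_i^*=\frac{y_i}{\theta_ix_{0i}}.
$$
By (3b) they satisfy (4), and by (3d) they satisfy $u^*_{ij}\le\Lambda_jw^*_i$. We end the eligibility of each pair at the age when it reaches its target.

**Lemma 2.** There are cutoffs such that $u_{ij}\le u^*_{ij}$ for all $i,j$, with equality whenever $T_{ij}<\infty$.

Under these cutoffs no pair exceeds its target. Hence demands wait at least as long as the fluid model predicts, and joiners of type $j$ are turned away at rate at least $\Lambda_j$. Lemma 1 then prevents any pair from falling short.

**Theorem 1.** For every $K>1$ and every feasible point of (3), there are cutoffs with which Policy 1 implements that point at scale $K-1$ in the $K$-fold market.

The cutoffs can be found in a single pass over increasing ages. Let
$$
L=1+\frac{K\sum_j\Lambda_j}{\min_i\theta_i},\qquad B=\max_{j,q}|R_j(q)|+\max_{i,j}|c_{ij}|+\max_i|c_i|.
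$$

**Proposition 2.** For every $\varepsilon\in(0,1)$, a simulation algorithm with expected running time polynomial in $N$, $L$ and $1/\varepsilon$ finds cutoffs that, with probability at least $1-\varepsilon$, yield a profit within $\varepsilon BK\sum_j\Lambda_j$ of the profit in Theorem 1.

## 4. One-Sided Markets

A market is *one-sided* if its types split into sets $I$ and $J$ such that $r_{ij}\le0$ unless $i\in I$ and $j\in J$. Only types in $I$ then gain from waiting. This is the setting of stationary bipartite matching (Kessel et al. 2022, AmaniHamedani et al. 2024).

For $K>1$, let $\beta_K$ be the positive solution of
$$
\beta=K(1-e^{-\beta}). \tag{6}
$$
It increases with $K$, tends to $0$ as $K\downarrow1$, and equals $1$ at $K=e/(e-1)\approx1.582$.

Fix $1<K\le e/(e-1)$ and write $\beta=\beta_K$. Take an optimal solution of (3) in which (3c) is tight and $z_{ij}=0$ for all $(i,j)\in[N]^2\setminus(I\times J)$. Lemma 3 in the appendix shows that one exists. For $i\in I$, put $n_i=y_i/\theta_i$, and never admit types with $n_i=0$. For the other types, $p_{ij}=z_{ij}/(\Lambda_jn_i)\le1$ by (3d). Let $Q$ be the vector of waiting counts of the types in $I$.

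**Policy 2 (balanced admission).**

1. When a request of type $j\in J$ arrives, each waiting demand of type $i\in I$ volunteers independently with probability $p_{ij}$. Add a Poisson number of blank volunteers with mean $\beta z_{0j}/\Lambda_j$. Let $V_j$ be the total number of volunteers.
2. If $V_j=0$, make no offer. Otherwise choose a volunteer uniformly. If it has type $i$, quote $q_{ij}$ and match on acceptance. If it is blank, quote $q_{0j}$ for solo service.
3. When a request of type $i\in I$ arrives, quote $q_{0i}$ with probability $\beta n_id_i(Q)/(Kx_{0i})$, and otherwise make no offer. Here
$$
d_i(Q)=\theta_i+\sum_{j\in J}K\Lambda_jp_{ij}q_{ij}\,\mathbb E\Big[\frac1{1+V_j}\,\Big|\,Q\Big].
$$

The quantity $d_i(Q)$ is the rate at which one additional type-$i$ demand would leave the pool. Admission therefore slows down when competition is heavy. Replacing each expectation by one fresh sample gives the same admission probability, so the policy needs no calibration.

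**Theorem 2.** In a one-sided market with $1<K\le e/(e-1)$, Policy 2 is well defined and implements the chosen optimal solution at scale $\beta_K$ in the $K$-fold market. In steady state, the counts $Q_i$ are independent Poisson variables with means $\beta_Kn_i$.

## 5. Application to Pricing

We first turn the implementation results into profit guarantees. We then examine how far they can be improved.

### 5.1 Profit Guarantees

**Corollary 1.** The following statements hold for every market.

(i) For every $K>1$, a price-table policy earns $(K-1)\overline\Pi\ge(K-1)\,\mathrm{OPT}$ in the $K$-fold market.

(ii) If request rates are unchanged and mean patience is multiplied by $K>1$, a price-table policy earns $(1-1/K)\overline\Pi$.

(iii) For $K=2e/(e-1)$, an explicit policy that needs no calibration earns at least $\overline\Pi$ in the $K$-fold market.

Without any change to the market, we obtain a guarantee that depends on the profit margin. Let $S=\sum_{i,j\in[N]}r_{ij}x_{ij}$ be the saving of an optimal solution of (3), and let $C$ be its operating cost.

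**Corollary 2.** For every $\varepsilon\in(0,1)$, a price-table policy earns at least $\varepsilon(\overline\Pi-\varepsilon S)$ in the original market. In particular, under pooling costs with markup $m=\overline\Pi/C\in(0,2)$, such a policy earns at least $(m/4)\,\mathrm{OPT}$.

### 5.2 Limits of Dynamic Pricing

Say that a policy has *constant admission* if it selects openers with fixed probabilities, quotes them fixed prices, and matches every accepted joiner on arrival. It may treat joiners in any history-dependent way. Policy 1 has the best guarantee in this class.

**Proposition 3.** For every $K>1$ and $\eta>0$, there is a two-type market with $\mathrm{OPT}>0$ in which every policy with constant admission earns at most $(K-1+\eta)\,\mathrm{OPT}$ in the $K$-fold market.

For unrestricted policies, the obstacle is computational. In the next two theorems, the input is a market with linear $R_j$ and a threshold $\tau>0$.

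**Theorem 3.** Fix $K>1$ and a sufficiently small $\eta>0$. It is NP-hard to distinguish $\mathrm{OPT}\ge\tau$ from $\mathrm{OPT}(K)\le(\beta_K+\eta)\tau$. This holds for one-sided markets, and it also holds for markets with pooling costs.

Thus, unless P = NP, no polynomial-time algorithm can compute a profit level that is attainable in the $K$-fold market and is at least $(\beta_K+2\eta)\,\mathrm{OPT}$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the same limit applies to efficiently constructed policies whose profit can be estimated by polynomial-time simulation. Three consequences follow.

- Theorem 2 is optimal throughout its range.
- Letting $K\downarrow1$ shows that $\mathrm{OPT}$ is NP-hard to approximate within any constant.
- Since $K=\beta_K/(1-e^{-\beta_K})\ge1+\beta_K/2$, the factor $K-1$ is at least half of the computational limit for every $K$.

### 5.3 Limits of Static Pricing

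With one price per type, market growth does not remove the computational difficulty.

**Theorem 4.** Fix $K\ge1$ and $\eta\in(0,1)$. It is NP-hard to distinguish $\mathrm{STAT}(1)\ge\tau$ from $G(K)\le\eta\tau$, even under pooling costs.

The objective of (1) at given prices can be evaluated by solving an LP, and it bounds their true profit. Hence, unless P = NP, no polynomial-time algorithm finds static prices for the $K$-fold market that earn a constant fraction of the best static profit of the original market. This holds for both the fluid objective and the true profit. It remains true for strictly decreasing linear demand curves and positive lower bounds on the arrival rates, since arbitrarily small perturbations of our instances have these properties.

**Remark 1.** Chen et al. (2025) conjecture that the optimal MDP cost is weakly concave in $\lambda$ on compact boxes of positive rates. This follows from the finite-state formulation in their Appendix A. Each of the finitely many deterministic stationary policies induces a unichain, so its cost is a rational function of $\lambda$ with no pole on the box. Subtracting a common multiple of $\|\lambda\|^2$ makes all these functions concave, and hence also their minimum. Theorem 4 shows that this property does not lead to a global approximation guarantee.

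## 6. Extensions

At $K=2$, Theorem 1 reproduces every match rate and expiry rate of the fluid point. Conversely, the proof of Proposition 1 maps any policy with long-run rates to a feasible point with the same match and expiry rates. The doubling guarantee therefore extends to objectives and constraints expressed through these rates.

**Limited supply.** Suppose matched and solo trips take times $t_{ij}$ and $t_i$. A bound $F$ on the average number of busy vehicles is the linear constraint $\sum_{i,j}t_{ij}x_{ij}+\sum_it_iy_i\le F$, which can be added to (3). The resulting policy in the doubled market respects the same bound $F$.

**Waiting costs and service targets.** The mean number of waiting type-$i$ demands is $y_i/\theta_i$. Linear holding costs, bounds on mean queue lengths and lower bounds on throughput can therefore be included in the same way.

**Welfare.** Let $R_j(q)$ be the expected value received by a type-$j$ request when the price is accepted with probability $q$. This function is concave, so the guarantees also hold for social welfare.

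## 7. Concluding Remarks

Allowing prices to depend on the available partner makes the fluid pricing problem concave. Its solution can be reproduced exactly in a market of twice the size, and in a market of $e/(e-1)$ times the size when only one side waits. The seemingly simpler problem with one price per type admits no comparable guarantee.

We have not determined the exact growth factor for unrestricted efficient policies in general markets. It lies between $e/(e-1)$ and $2$, and Proposition 3 shows that improving on $2$ requires going beyond constant admission. Our analysis also relies on exponential patience and pairwise matches. Deterministic deadlines, on-trip matching and larger groups remain open.

## Appendix: Proofs and Auxiliary Results

### A.1 Proof of Proposition 1

Fix a policy and a horizon $t$. Let $Q_i(s)$ be the number of waiting type-$i$ demands at time $s$. Consider a request that arrives by time $t$ and receives the quote $q$. Condition on the history up to the quote and on acceptance. For $i\in[N]$, let $\pi_i$ be the conditional probability that it is matched by time $t$ with a type-$i$ demand that arrived earlier. Put $\pi_0=1-\sum_{i\ge1}\pi_i$, and take $\pi_0=1$ if $q=0$. With sums over the type-$j$ requests in $[0,t]$, define
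$$
z_{ij}=\frac1t\,\mathbb E\sum\pi_i,\qquad x_{ij}=\frac1t\,\mathbb E\sum q\pi_i,\qquad y_i=\frac{\theta_i}t\int_0^t\mathbb EQ_i(s)\,ds .
$$
For $i\ge1$, $tx_{ij}$ is the expected number of $(i,j)$ matches, and $ty_i$ is the expected number of expiries.

Constraint (3c) holds with equality. A request arriving at time $s$ has $\pi_i\le Q_i(s-)$, so the compensation formula for Poisson arrivals gives (3d). A demand that is not the later member of a match is the earlier member of a match, has expired, or is still waiting. Therefore
$$
0\le x_{0i}-\sum_jx_{ij}-y_i=\frac{\mathbb EQ_i(t)}t\le\frac{\Lambda_i}{\theta_it}.
$$
By Jensen's inequality, the revenue rate from type $j$ satisfies
$$
\sum_{i=0}^N\frac1t\,\mathbb E\sum\pi_iR_j(q)\le\sum_{i=0}^Nz_{ij}R_j(x_{ij}/z_{ij}).
$$
All variables are bounded and (3a) is continuous. A limit point as $t\to\infty$ is therefore feasible, and its value is at least the profit of the policy.

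For the second claim, take $(\lambda,x,y)$ feasible for (1) and (2). Set $x_{0j}=\lambda_j-\sum_{i\ge1}x_{ij}$ and $z_{ij}=x_{ij}\Lambda_j/\lambda_j$ for all $i\ge0$. This point is feasible for (3) and has the same value. ∎

### A.2 Proofs of Lemmas 1 and 2

Attach independent marks to each request: its role as opener or joiner, its patience, and a uniform variable $\xi$. It accepts the quote $q$ exactly when $\xi\le q$.

We first record a locality property. Openers enter regardless of the state. A joiner is directed to a waiting demand exactly when that demand is eligible and no younger waiting demand is eligible. By induction over events, the demands admitted after any time $s$ evolve exactly as in a system started empty at $s$. Hence the experience of a demand admitted at $s$ is a fixed function of its type, its patience and the marked requests after $s$.

Let $U_{ij}(t)$ be the expected number of type-$j$ joiners directed to a type-$i$ demand by age $t$. It has two properties.

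- **(a)** $U_{ij}$ is nondecreasing and $\mu_j$-Lipschitz, with $U_{ij}(0)=0$ and $0\le u_{ij}-U_{ij}(t)\le\mu_je^{-\theta_it}/\theta_i$. If $T_{ij}<\infty$, then $u_{ij}=U_{ij}(T_{ij})$.
- **(b)** On $[0,t]$, the function $U_{ij}$ depends on the cutoffs only through the values $\min\{T_{kl},t\}$. Indeed, until a demand reaches age $t$, every demand that can affect it is younger than $t$.

Each directed joiner accepts with probability $q_{ij}$, and a waiting demand expires at rate $\theta_i$. So a type-$i$ demand is matched with type $j$ with probability $q_{ij}u_{ij}$ and expires with probability $\theta_iw_i$. This proves (4).

Admissions are Poisson, so the expected number of type-$j$ joiners directed to type-$i$ demands during $[0,t]$ is $a_i\int_0^tU_{ij}(t-s)\,ds$. Their long-run rate is thus $a_iu_{ij}$, which proves (5). In the same way, the match rates are $a_iq_{ij}u_{ij}$ and the expiry rates are $a_i\theta_iw_i$.

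**Proof of Lemma 1.** Alongside the real system, run a sequence of virtual type-$i$ demands, called *probes*, with independent patience times. Probes have no effect on the real system. The first is placed at time $0$, and each subsequent probe is placed when its predecessor leaves.

A probe *sees* a joiner of type $k$ if the probe is eligible for type $k$ and no waiting real demand younger than the probe is eligible for type $k$. It leaves when its patience expires or when it sees a type-$k$ joiner with $\xi\le q_{ik}$.

By locality, the experience of a probe is the same function of its patience and the subsequent marked requests as the experience of a real demand. The placement times are stopping times. By the strong Markov property of the marked Poisson process, the pairs
$$
(\text{lifetime},\ \text{number of type-}j\text{ joiners seen})
$$
are independent and identically distributed across probes. Their means are $w_i\in(0,\infty)$ and $u_{ij}<\infty$. By the renewal-reward theorem, the expected number of type-$j$ joiners seen by probes during $[0,t]$ is $tu_{ij}/w_i+o(t)$.

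If the real system turns away a type-$j$ joiner, then no waiting real demand is eligible for it. Since $T_{ij}=\infty$, the current probe sees this joiner. The expected number turned away during $[0,t]$ is $ts_j+o(t)$, so $s_j\le u_{ij}/w_i$. ∎

**Proof of Lemma 2.** Start with all cutoffs infinite and repeat the following step. Under the current cutoffs, find the smallest finite age $t$ at which some pair with $T_{ij}=\infty$ has $U_{ij}(t)=u^*_{ij}$. Set $T_{ij}=t$ for one such pair. Stop if no such age exists.

The smallest age is well defined by continuity. By (b), the step changes no function $U_{kl}$ on $[0,t]$. Hence the selected ages are nondecreasing, and later steps preserve earlier equalities. The process ends after at most $N^2$ steps.

By (a), each pair with a finite cutoff has $u_{ij}=U_{ij}(T_{ij})=u^*_{ij}$. Each remaining pair has $U_{ij}(t)<u^*_{ij}$ for all $t$, and so $u_{ij}\le u^*_{ij}$. ∎

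### A.3 Proof of Theorem 1

Use the cutoffs of Lemma 2. Both $(u,w)$ and $(u^*,w^*)$ satisfy (4), and $u\le u^*$. Hence $w_i\ge w_i^*$ for every $i$. By (5) and (3c),
$$
s_j\ge\mu_j-\sum_ia_iu^*_{ij}=K\Lambda_j-(K-1)\sum_{i=0}^Nz_{ij}\ge\Lambda_j .
$$
Here we used that $x_{0i}=0$ implies $y_i=0$ and hence $z_{ij}=0$. If $T_{ij}=\infty$, then Lemma 1 and (3d) give
$$
u_{ij}\ge s_jw_i\ge\Lambda_jw_i^*\ge u^*_{ij}.
$$
Thus $u_{ij}=u^*_{ij}$ for every pair, and (4) gives $w_i=w_i^*$.

It follows that the price $q_{ij}$ is quoted at rate $a_iu^*_{ij}=(K-1)z_{ij}$. The match rates are $(K-1)x_{ij}$, and the expiry rates are $a_i\theta_iw_i^*=(K-1)y_i$. Openers are quoted $q_{0j}$ at rate $(K-1)z_{0j}$ by construction. ∎

### A.4 Proof of Proposition 2

Choose the time unit so that $\min_i\theta_i=1$. Then $w_i\le1$, and each of $\Lambda_j$, $\mu_j$ and $\sum_ia_i$ is at most $L$. Put $\gamma=\varepsilon/(2N^2L)$ and $\Delta=\gamma/L$. Let $H$ be the smallest multiple of $\Delta$ that is at least $\ln(L/\gamma)$.

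Start with infinite cutoffs. For $t=0,\Delta,\dots,H$ in turn, estimate every $U_{ij}(t)$ to within $\gamma/2$. If $T_{ij}$ is still infinite and the estimate is at least $u^*_{ij}-\gamma/2$, set $T_{ij}=t$.

One sample simulates a single demand and the requests that follow it up to age $t$. The number of these requests is Poisson with mean at most $LH$. By Chebyshev's inequality and a union bound, polynomially many samples make all estimates accurate with probability at least $1-\varepsilon$. Assume this event. By (b), later steps do not change quantities that were already estimated.

A pair whose cutoff is left infinite at age $t$ has $U_{ij}(t)<u^*_{ij}$. By (a), every pair therefore ends with $u_{ij}\le u^*_{ij}+\gamma$. A pair with a finite cutoff also has $u_{ij}\ge u^*_{ij}-\gamma$.

Equations (4) and (5) now give $w_i\ge w_i^*-N\gamma$ and $s_j\ge\Lambda_j-L\gamma$. For a pair with an infinite cutoff, Lemma 1 yields
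$$
u_{ij}\ge\Lambda_jw_i-L\gamma\ge u^*_{ij}-(N+1)L\gamma .
$$
So $|u_{ij}-u^*_{ij}|\le\varepsilon/N$ for all pairs. By (4), the profit equals
$$
(K-1)\sum_jz_{0j}R_j(q_{0j})+\sum_ia_i\Big[-c_i+\sum_ju_{ij}\big(R_j(q_{ij})-q_{ij}(c_{ij}-c_i)\big)\Big].
$$
Replacing $u$ by $u^*$ changes this by at most $\varepsilon B\sum_ia_i\le\varepsilon BK\sum_j\Lambda_j$. ∎

### A.5 Proof of Theorem 2

**Lemma 3.** Consider a feasible point of (3).

(i) For $i,j\in[N]$ and $\alpha\in[0,1]$, move $\alpha z_{ij}$ from $z_{ij}$ to $z_{0j}$ and move $\alpha x_{ij}$ from $x_{ij}$ to $x_{0j}$. Add $\alpha x_{ij}$ to $y_i$ and to $y_j$, adding it twice if $i=j$. The new point is feasible, and the objective falls by at most $\alpha r_{ij}x_{ij}$.

(ii) Increasing $z_{0j}$ until (3c) is tight does not decrease the objective.

*Proof.* In (i), constraints (3b) and (3c) are preserved, and (3d) only gains slack. The cost rises by $\alpha r_{ij}x_{ij}$. Revenue does not fall, because $(z,x)\mapsto zR_j(x/z)$ is concave and homogeneous, and hence superadditive. Part (ii) also follows from superadditivity, since $R_j(0)=0$. ∎

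Applying (i) with $\alpha=1$ to all pairs outside $I\times J$, and then applying (ii), gives the optimal solution used in Section 4.

**Proof of Theorem 2.** We have
$$
n_id_i(Q)\le y_i+K\sum_jx_{ij}\le Kx_{0i}.
$$
Since $\beta\le1$, the probability in Step 3 is at most $1$.

For $i\in I$ we have $z_{0i}=\Lambda_i$, so $\Lambda_iq_{0i}=x_{0i}$. The transition $Q\to Q+e_i$ therefore has rate $\beta n_id_i(Q)$. In state $Q+e_i$, each type-$i$ demand competes with the population $Q$ and leaves at rate $d_i(Q)$. The reverse transition thus has rate $(Q_i+1)d_i(Q)$.

The product of Poisson distributions with means $\beta n_i$ satisfies detailed balance for these rates. The chain is irreducible, and it is nonexplosive because its birth rates are bounded. So this product is its limiting distribution.

In steady state, a type-$j$ request draws independent Poisson numbers of volunteers of each kind $i\in I\cup\{0\}$, where $0$ denotes blanks. Their means are $\beta z_{ij}/\Lambda_j$, which sum to $\beta$. The chosen volunteer is therefore of kind $i$ with probability $(1-e^{-\beta})z_{ij}/\Lambda_j$. By (6), the price $q_{ij}$ is quoted at rate $K(1-e^{-\beta})z_{ij}=\beta z_{ij}$.

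The match rates are thus $\beta x_{ij}$. A type $j\in J$ is served alone at rate $\beta x_{0j}=\beta y_j$, and a type $i\in I$ expires at rate $\theta_i\beta n_i=\beta y_i$. By flow balance and (3b), type $i\in I$ is admitted at rate $\beta x_{0i}$, always at the price $q_{0i}$. It therefore yields revenue at rate $\beta z_{0i}R_i(q_{0i})$. ∎

### A.6 Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** Part (i) combines Theorem 1 and Proposition 1. For (ii), slow down time in the $K$-fold market by a factor $K$. The request rates become $\Lambda_j$, the patience rates become $\theta_i/K$, and the profit rate is divided by $K$.

For (iii), split each request stream by a fair coin into an $I$-copy and a $J$-copy. Use only matches between a waiting $I$-copy and an arriving $J$-copy. The result is the $e/(e-1)$-fold version of a one-sided market in which both copies of type $j$ have rate $\Lambda_j$.

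Take an optimal solution of (3). Assign $(z_{0i},x_{0i},y_i)$ to the $I$-copies and $(z_{ij},x_{ij})$ to the pairs in $I\times J$. This gives a feasible point of value $\overline\Pi$ for the one-sided market, and Theorem 2 applies with $\beta_K=1$. ∎

**Proof of Corollary 2.** Apply Lemma 3(i) with $\alpha=\varepsilon$ to every pair of an optimal solution. The resulting point has value at least $\overline\Pi-\varepsilon S$ and satisfies $\theta_iz_{ij}\le(1-\varepsilon)\Lambda_jy_i$. Multiplying all its variables by $1-\varepsilon$ gives a feasible point for the request rates $(1-\varepsilon)\Lambda$.

The original market is the $K$-fold version of that market with $K=1/(1-\varepsilon)$. Theorem 1 gives a profit of at least
$$
(K-1)(1-\varepsilon)(\overline\Pi-\varepsilon S)=\varepsilon(\overline\Pi-\varepsilon S).
$$
Under pooling costs, which are nonnegative, $r_{ij}\le c_{ij}$ and hence $S\le C$. Take $\varepsilon=m/2$. ∎

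### A.7 Proof of Proposition 3

The remaining constructions use markets in *subsidy form*. All solo costs equal a constant $c$, and $R_i(q)=(c-\kappa_i)q$. If $\lambda_i$ is the admission rate of type $i$, the profit is
$$
\sum_{i,j}r_{ij}x_{ij}-\sum_i\kappa_i\lambda_i. \tag{7}
$$
Savings that we do not specify are zero.

Let $\theta_1=\theta_2=\theta$, $\Lambda_1=1/\theta$ and $\Lambda_2=1$. Let $\kappa_1=1/(K\theta)$, $\kappa_2=0$ and $r_{12}=c=1+\kappa_1$. Suppose only $(1,2)$ matches are made, at rate $m$, and let $n$ be the mean number of waiting type-1 demands. Then $\lambda_1=m+\theta n$, so the profit is $m-n/K$.

In the original market, admit type 1 only when no such demand is waiting, and match whenever possible. Then $m=n=\Lambda_1/(\Lambda_1+1+\theta)$. Hence $\liminf_{\theta\to0}\mathrm{OPT}\ge1-1/K$.

Now consider a policy with constant admission in the $K$-fold market. Let $a$ be the rate at which type-1 demands enter the pool. Its profit is at most $(1+\kappa_1)m-\kappa_1a$. Regard a demand removed by a match of zero saving as waiting until its patience expires. The type-1 count then dominates the birth-death chain with birth rate $a$ and death rate $K+\theta\ell$ in states $\ell\ge1$. Since $m=a-\theta n$, this chain maximizes $m$. It therefore suffices to bound $m-n/K$ for this chain.

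Take any sequence $\theta\to0$ and rates $a$ for which $m-n/K\ge0$. Then $m\le K$ and $n\le K^2$. So the stationary distributions are tight and $a=m+\theta n$ is bounded. Along a subsequence, $a\to a^*$ and the distributions converge. By detailed balance, the limit is geometric with ratio $a^*/K<1$. Thus $m\to a^*$, and Fatou's lemma gives $\liminf n\ge a^*/(K-a^*)$. The limiting profit is at most
$$
\max_{0\le a<K}\Big\{a-\frac{a}{K(K-a)}\Big\}=(K-1)\Big(1-\frac1K\Big),
$$
with the maximum attained at $a=K-1$. A sufficiently small $\theta$ proves the claim. ∎

### A.8 Proofs of Theorems 3 and 4

We first show that self-matching can be made negligible, so that the constructions can be given pooling costs.

**Lemma 4.** Consider a market in subsidy form with symmetric savings $r_{ij}\in[0,c]$ and $r_{ii}=0$. Replace each type $i$ by $M$ copies of rate $\Lambda_i/M$. Two demands of the same copy save $c$, and all other savings are inherited. The new market has pooling costs. The values $\mathrm{OPT}$ and $\mathrm{STAT}(1)$ do not decrease, while $\mathrm{OPT}(K)$ and $G(K)$ increase by at most
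$$
\frac{cK^2}{M}\sum_i\frac{\Lambda_i^2}{\theta_i}.
$$

*Proof.* The new costs are symmetric and at least $c$, with equality within each copy. Any policy for the old market can ignore copy labels and earn at least as much as before.

In the $K$-fold market, the rate of matches within one copy of type $i$ is at most $(K\Lambda_i/M)^2/\theta_i$. In the LP (2), this follows from $\theta_ix_{ii}\le\lambda_iy_i\le\lambda_i^2$. For a policy, the rate is at most the request rate times the mean number waiting. The stated bound thus covers all savings within copies.

Remove these savings. A policy for the new market then becomes a randomized policy for the old market, which draws copy labels itself. A solution of (2) becomes a solution for the old market by summing over copies. ∎

**Proof of Theorem 3.** We use the following theorem of Feige, Lovász and Tetali (2004), which builds on Feige (1998). For all fixed $C_0,\varepsilon>0$, given a set system and an integer $k$, it is NP-hard to distinguish two cases:

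- **Yes:** some $k$ sets cover all elements.
- **No:** for every $\ell\le C_0k$, any $\ell$ sets cover at most a fraction $1-(1-1/k)^\ell+\varepsilon$ of the elements.

Instances with bounded $k$ can be solved by enumeration, so we may assume that $k$ is large. Taking $C_0$ large and adjusting $\varepsilon$, we may then assume in the no case that any $\ell\ge0$ sets cover at most a fraction $1-e^{-\ell/k}+\varepsilon$.

Write $\beta=\beta_K$ and $\kappa=Ke^{-\beta}=\beta/(e^\beta-1)\in(0,1)$. Suppose there are $n_s$ sets and $n_e$ elements. Build a market in subsidy form with $c=2$ and the following types.

| Type | Request rate | Patience rate | Subsidy |
|---|---|---|---|
| one per set | $2/\varepsilon$ | $1$ | $\kappa/k$ |
| one per element | $1/n_e$ | $2K^2n_s/\varepsilon^2$ | $0$ |

A set and one of its elements save $1+\kappa/k$ in either order. Let $m$ be the rate of these matches and $X$ the number of waiting set demands. Expectations below are also averaged over time. Set demands are admitted at rate at least $m+\mathbb EX$. By (7), the profit is at most $m-\kappa\,\mathbb EX/k$, with equality if no other matches are made.

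*Yes case.* Fix a cover by $k$ sets and assign each element to one of them. Admit a set of the cover whenever no demand of its type is waiting. Admit and match an element whenever its assigned set is waiting. A waiting set demand leaves at rate at most $2$ and is replaced at rate $2/\varepsilon$. It is therefore present with probability at least $1-\varepsilon$. Thus $m\ge1-\varepsilon$ and $X\le k$, which gives
$$
\mathrm{OPT}\ge\tau:=1-\kappa-\varepsilon .
$$

*No case.* Consider any policy in the $K$-fold market. The rate of matches in which the element arrives first is at most the total request rate of sets times the mean number of waiting elements. This product is at most
$$
\frac{2Kn_s}{\varepsilon}\cdot\frac{K\varepsilon^2}{2K^2n_s}=\varepsilon .
$$
In every other match counted by $m$, the element arrives while a set containing it is waiting. Hence $m\le K\,\mathbb E[1-e^{-X/k}+\varepsilon]+\varepsilon$, and
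$$
\mathrm{OPT}(K)\le\max_{s\ge0}\{K(1-e^{-s})-\kappa s\}+(K+1)\varepsilon=\beta(1-\kappa)+(K+1)\varepsilon .
$$
The maximum is attained at $s=\beta$ by the choice of $\kappa$.

For small $\varepsilon$, the last bound is below $(\beta+\eta/2)\tau$. This remains true if $\kappa$ is replaced by a close rational number and the patience rate of elements is rounded up. Lemma 4 with polynomially large $M$ gives the claim for pooling costs. For the one-sided claim, set the saving to zero when the element arrives first. Both bounds are unaffected. ∎

**Proof of Theorem 4.** We may assume that $K$ is an integer, because $G(K)$ is nondecreasing in $K$.

An instance of Label Cover consists of a bipartite graph $(U,V,E)$, a label set for each side, and a map $\phi_{uv}$ from labels of $v$ to labels of $u$ for each edge. A labeling satisfies the edge $uv$ if $\phi_{uv}(b_v)=a_u$. For every fixed $\delta>0$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a fraction $\delta$ can be satisfied. This holds when every $u\in U$ has the same degree $d$ and every $v\in V$ has the same degree $D$ (Arora et al. 1998, Raz 1998, Feige 1998).

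Put $\alpha=1/(8KdD)$ and $H=20/\alpha$. Build a market in subsidy form with $c=2$ and three classes of types.

| Class | Types | Request rate | Patience rate | Subsidy |
|---|---|---|---|---|
| $\mathcal A$ | $(u,a)$ for each label $a$ of $u$ | $\alpha$ | $1$ | $1/4$ |
| $\mathcal B$ | $(v,b)$ for each label $b$ of $v$ | $1/d$ | $1$ | $1$ |
| $\mathcal C$ | $v\in V$ | $2/d$ | $1/(dH)$ | $0$ |

Call $(u,a)$ and $(v,b)$ *adjacent* if $uv\in E$ and $\phi_{uv}(b)=a$. Adjacent types save $2$, and the types $(v,b)$ and $v$ save $1$, in either order. Class $\mathcal C$ thus repays the subsidy of a limited volume of class-$\mathcal B$ demands at each vertex $v$.

Let $m$ be the rate of matches between $\mathcal A$ and $\mathcal B$. Let $y_{\mathcal B}$ be the unmatched rate of $\mathcal B$, and let $\lambda_{\mathcal A}$ be the admission rate of $\mathcal A$. If no match of zero saving is made, then (7) equals
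$$
m-y_{\mathcal B}-\tfrac14\lambda_{\mathcal A}. \tag{8}
$$

*Yes case.* Fix a satisfying labeling. Admit all requests of the types $(u,a_u)$, $(v,b_v)$ and $v$, and no others. Match an arriving $(v,b_v)$ with the youngest adjacent waiting demand of class $\mathcal A$. If there is none, match it with a waiting demand of type $v$. If that also fails, leave it unmatched.

A class-$\mathcal A$ demand is matched if an adjacent class-$\mathcal B$ demand arrives before it expires and before any competing class-$\mathcal A$ demand arrives. These three events have rates $1$, $1$ and at most $dD\alpha\le1/8$. Its match probability is therefore at least $8/17$, so $m\ge\frac25\alpha|U|$.

The number of waiting demands of type $v$ dominates a birth-death chain with birth rate $2/d$ and death rate $1/d+\ell/(dH)$ in states $\ell\ge1$. The stationary probabilities of this chain are nondecreasing on $\{0,\dots,H\}$, so it is empty with probability at most $1/H$. Since Poisson arrivals see time averages and $d|U|=D|V|$,
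$$
y_{\mathcal B}\le\frac{|V|}{dH}=\frac{|U|}{DH}\le\frac{\alpha|U|}{20}.
$$
By (8), $\mathrm{STAT}(1)\ge\tau:=\alpha|U|/10$.

*No case.* Take any $\lambda\le K\Lambda$ and any feasible solution of (2). Moving matches of zero saving into $y$ preserves feasibility and value, so we may use (8).

For $j\in\mathcal B$, write $\lambda_j=m_j+\sigma_j+y_j$, where $m_j$ and $\sigma_j$ are its match rates with $\mathcal A$ and with $\mathcal C$. For $i\in\mathcal A$, let $f_i$ be the sum of $\sigma_j$ over the types $j$ adjacent to $i$. For adjacent $i$ and $j$, the constraints of (2) give
$$
x_{ij}+x_{ji}\le\lambda_jy_i+\lambda_iy_j\le\lambda_i(\sigma_j+m_j+2y_j).
$$
Each $j\in\mathcal B$ has $D$ adjacent types, with total admission rate at most $KD\alpha\le1/8$. Summing over adjacent pairs and using $m\le\lambda_{\mathcal A}$, we obtain
$$
m\le\sum_{i\in\mathcal A}\lambda_if_i+\tfrac18\lambda_{\mathcal A}+\tfrac14y_{\mathcal B}.
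$$
Since $f-\frac18\le2f^2$ for all $f$, the value (8) is at most
$$
\sum_{i\in\mathcal A}\lambda_i\big(f_i-\tfrac18\big)\le2K\alpha\sum_{u,a}f_{(u,a)}^2. \tag{9}
$$

Flow balance for type $v$ gives $\sum_b\sigma_{(v,b)}\le2K/d$. Hence $\sum_af_{(u,a)}\le2K$ for every $u$. It also allows us to label each $v$ at random so that label $b$ has probability at least $d\,\sigma_{(v,b)}/(2K)$. Give each $u$ a label maximizing $f_{(u,a)}$.

The expected number of satisfied edges is at least $\frac d{2K}\sum_u\max_af_{(u,a)}$, and it is at most $\delta d|U|$. Therefore
$$
\sum_{u,a}f_{(u,a)}^2\le2K\sum_u\max_af_{(u,a)}\le4K^2\delta|U| .
$$
By (9), $G(K)\le8K^3\delta\alpha|U|=80K^3\delta\tau$. Choose $\delta=\eta/(160K^3)$ and apply Lemma 4 with polynomially large $M$. ∎
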